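\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{exm}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\res}{\mathrm{res}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pa}{\partial}
\newcommand{\ld}{\lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}

\title{Bilinear identities without an auxiliary variable for the extended BKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended B-type Kadomtsev-Petviashvili (BKP) hierarchy has self-consistent sources in its $k$-th flow. Its known bilinear identities contain an auxiliary variable $z$, which is not a time of the hierarchy. We determine when $z$ can be eliminated, for any number of sources. For every odd $k\ge7$, the whole hierarchy is equivalent to explicit Hirota equations in its own times, with no auxiliary variable and no auxiliary function. For $k=5$ the same is true after omitting the flows $t_{15},t_{25},\dots$, and these flows occur in no such equation. For $k=3$, which contains the second type of (2+1)-dimensional Sawada-Kotera equation with sources, there is no nontrivial equation of this kind.
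\end{abstract}

\noindent{\it Mathematics Subject Classification: 35Q51, 37K10, 17B67}

\section{Introduction}

The BKP hierarchy \cite{DJKM} is the reduction of the Kadomtsev-Petviashvili (KP) hierarchy \cite{Dickey} that belongs to the infinite orthogonal Lie algebra. A solution is encoded in one $\tau$-function, and the hierarchy is equivalent to a residue identity which generates its Hirota equations. This identity shifts all the times $t_1,t_3,t_5,\dots$ at once. It therefore cannot be written down directly when one of the times is missing.

A time is missing in the hierarchies with self-consistent sources. Equations with sources go back to Mel'nikov \cite{Mel}. Liu, Zeng and Lin \cite{LZL} obtained an extended KP hierarchy by adding a squared eigenfunction symmetry to one flow, so that a time $t_k$ is replaced by a new time $\bar t_k$. The BKP version is due to Wu, Liu and Zeng \cite{WLZ}. For $k=5$ and $k=3$ it contains the two types of (2+1)-dimensional Sawada-Kotera equation with sources, 2d-SKwS-I and 2d-SKwS-II.

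Hu and Wang gave a bilinear form of the 2d-SKwS-I \cite{HW1}, and bilinear forms with auxiliary functions for KP equations with sources \cite{HW2}. Entire hierarchies were treated by Lin, Liu and Zeng for KP \cite{LLZ} and by Lin, Cao, Liu and Zeng for BKP \cite{LCLZ}; see also \cite{Yao}. Their method restores the missing time through an auxiliary variable $z$. The resulting identities describe functions of one more variable than the solutions of the hierarchy. In \cite{LCLZ} there is one pair of sources, the dependence on $z$ is taken as given, and the $\tau$-function formula is an assumption. The discrete theory also uses additional variables \cite{DL}. For constrained hierarchies (see, e.g., \cite{CCW,ST}) no time is missing, and the difficulty does not arise.

Here we decide whether $z$ is needed. The unknowns are $\tau$ and the numerators $\sigma_i,\rho_i$ of $N$ pairs of sources, as functions of $\bar t_k$ and $t_n$, $n\ne k$. The answer has three cases.
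\begin{itemize}
\item For $k\ge7$, the whole hierarchy is equivalent to explicit Hirota equations for these functions (Theorem \ref{main}).
\item For $k=5$, this holds for the flows $\bar t_5$ and $t_n$, $5\nmid n$. No Hirota equation for these functions involves the remaining flows (Theorems \ref{main} and \ref{nogo}).
\item For $k=3$, these functions satisfy only trivial Hirota equations (Theorem \ref{nogo}).
\end{itemize}
We also prove that every solution has an extension in $z$ and a $\tau$-function. To our knowledge, a $z$-free bilinear description of the hierarchy and the obstructions for $k=3,5$ have not been given before.

The tools are classical. We view Hirota polynomials as vectors of the basic $A_1^{(1)}$-module of Lepowsky and Wilson \cite{LW}, whose weight vectors are described in \cite{ANY}. The use of representation theory to describe all Hirota equations comes from \cite{DJKM,DJKM2,KW1}. Our operator $Z$ is modelled on the vertex operators of the reduced hierarchies \cite{DJKM2}, and Section \ref{s5} uses a winding subalgebra in the sense of \cite{KW2}. The reduction to free Taylor coefficients in Section \ref{s4} is in the spirit of \cite{NZ}.

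Section \ref{s2} sorts the Hirota polynomials by a charge. Section \ref{s3} constructs the $\tau$-function. Section \ref{s4} gives the new identities and proves that they characterize the hierarchy. Section \ref{s5} treats the obstructions, Section \ref{s6} contains examples, and Section \ref{s7} concludes.

\section{Hirota polynomials for the BKP hierarchy with its ghost symmetry}\label{s2}

All functions are formal power series over $\mathbb C$. Indices of times are odd and positive, $x=t_1$ and $\pa=\pa_x$. Let $W=1+\sum_{i\ge1}w_i\pa^{-i}$ satisfy $W^*\pa W=\pa$, and put
\[
L=W\pa W^{-1},\qquad B_n=(L^n)_+,\qquad
K=\sum_{i=1}^N\big(r_i\pa^{-1}q_{i,x}-q_i\pa^{-1}r_{i,x}\big).
\]
Then $B_n(1)=0$ and $B_n^*\pa=-\pa B_n$. The BKP hierarchy with a ghost flow \cite{CHH,LCLZ} is
\begin{subequations}\label{ghost}
\begin{gather}
W_{t_n}=-(L^n)_-W,\qquad q_{i,t_n}=B_n(q_i),\qquad r_{i,t_n}=B_n(r_i),\label{ghosta}\\
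W_z=KW.\label{ghostb}
\end{gather}
\end{subequations}
The equations \eqref{ghosta} have a unique solution for any initial values at $t_3=t_5=\dots=0$. By \cite{DJKM} there is an invertible series $\tau(t,z)$, unique up to a factor depending on $z$, with
\[
w:=W\e^{\xi(t,\ld)}=\frac{\varphi(\ld)\tau}{\tau},\qquad
\varphi(\ld)\chi(t)=\sum_j\ld^j\varphi_j\chi(t):=\e^{\xi(t,\ld)}\chi(t-2[\ld^{-1}]).
\]
Here $\xi(t,\ld)=\sum t_n\ld^n$ and $[p]=(p,p^3/3,\dots)$. We write $F=\log\tau$, $\sigma_i=q_i\tau$ and $\rho_i=r_i\tau$. Then
\begin{subequations}\label{resid}
\begin{align}
\res_\ld\,\ld^{-1}\varphi(\ld)\tau(t)\cdot\varphi(-\ld)\tau(t')&=\tau(t)\tau(t'),\label{resa}\\
\res_\ld\,\ld^{-1}\varphi(\ld)\tau_z(t)\cdot\varphi(-\ld)\tau(t')&=\tau_z(t)\tau(t')\nonumber\\
&\quad+\sum_i\big(\sigma_i(t)\rho_i(t')-\rho_i(t)\sigma_i(t')\big).\label{resb}
\end{align}
\end{subequations}
The first line is the BKP identity. The second follows from the first and from
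\[
\res_\ld\,\ld^{-1}w_z(t,\ld)w(t',-\ld)=\sum_i\big(q_i(t)r_i(t')-r_i(t)q_i(t')\big).
\]
This is proved in \cite[Theorem 2.1]{LCLZ} for $N=1$, by a computation which is linear in $K$.

Let $\cP=\mathbb C[D_1,D_3,\dots]$, and write $P\chi\circ\psi=P(\pa_y)\chi(t+y)\psi(t-y)|_{y=0}$ for $P\in\cP$. We give $t_n$, $\pa_{t_n}$ and $D_n$ the \emph{weight} $n$. The \emph{degree} of a monomial is its number of factors, and has the parity of its weight. Put $\delta_n=\pa/\pa D_n$, $\alpha_n=n\delta_n$ and $\alpha_{-n}=D_n$ for odd $n>0$, and $\alpha_n=0$ for even $n$. Define
\begin{equation}\label{V}
V(p_1,\dots,p_s)P=\exp\Big(\sum_{n}\frac{p_1^n+\dots+p_s^n}{n}D_n\Big)\,P\big(D_n-p_1^{-n}-\dots-p_s^{-n}\big),
\end{equation}
where the shift is made in every variable $D_n$. Let $X(\ld)=V(\ld,\ld)=\sum X_n\ld^{-n}$. Taylor's formula gives
\begin{subequations}
\begin{align}
P\,\varphi(\ld)\chi\circ\varphi(-\ld)\psi&=\big(X(-\ld^{-1})P\big)\chi\circ\psi,\label{twophi}\\
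P\,\varphi(\ld)\chi\circ\psi&=\e^{\xi(t,\ld)}\big[\big(V(-\ld^{-1})P\big)\chi\circ\psi\big](t-[\ld^{-1}]).\label{onephi}
\end{align}
\end{subequations}
The operators $\alpha_n,X_n$ make $\cP$ the basic $A_1^{(1)}$-module \cite{LW}, with
\begin{equation}\label{comm}
[\alpha_j,X_n]=2X_{j+n}\quad(j\text{ odd}),\qquad [X_j,X_n]=4(-1)^j(j\delta_{j+n,0}-2\alpha_{j+n}).
\end{equation}
Put $M=(X_0-1)/4$ and, for odd $n$, $e_n=\frac12\alpha_n-\frac14X_n$ and $f_n=\frac12\alpha_n+\frac14X_n$. Then
\begin{equation}\label{ef}
\alpha_n=e_n+f_n,\qquad [M,e_n]=e_n,\qquad [M,f_n]=-f_n,\qquad M1=0.
\end{equation}
Hence $\cP=\bigoplus_{m\in\mathbb Z}\cP_m$, where $M=m$ on $\cP_m$. We call $m$ the \emph{charge}, and denote the components of $P$ by $P^{(m)}$. By \eqref{ef}, charge and weight have the same parity. In particular $M$ is invertible on odd polynomials. The polynomials
\begin{align*}
D_1&=f_{-1}1,\qquad \Theta:=D_1^3-D_3=-3e_{-3}1,\\
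\Delta&:=D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5=45f_{-5}D_1
\end{align*}
have charges $-1$, $1$ and $-2$.

\begin{lemma}\label{rule}
$V(p_1,\dots,p_s)$ maps $\cP_m$ into the sum of those $\cP_{m'}$ for which $m'$ is reached from $m$ by $s$ steps of the form $m\mapsto-m$ or $m\mapsto-m-1$.
\end{lemma}

\begin{proof}
The products $X(\ld)V(p)$ and $-V(p)X(\ld)$ are the expansions of $\frac{\ld-p}{\ld+p}V(\ld,\ld,p)$ for $|\ld|>|p|$ and $|\ld|<|p|$. The residue at $\ld=-p$ gives
\[
X_0V(p)+V(p)X_0=2V(-p).
\]
So $V(p)\pm V(-p)$ turns the eigenvalue $1+4m$ of $X_0$ into $-1-4m\pm2$. This is the case $s=1$. In general $V(p_1)\cdots V(p_s)$ equals $V(p_1,\dots,p_s)$ times an invertible scalar series in the ratios $p_j/p_i$, $i<j$.
\end{proof}

Each homogeneous component of \eqref{V} is a Laurent polynomial in the $p_i$, so the $p_i$ may be given any nonzero values. Lemma \ref{rule} and parity have three consequences.
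\begin{itemize}
\item[(V1)] The components of $V(p_1,p_2)$ which change the weight by an even number preserve the charge.
\item[(V2)] If $H\in\cP_{-2}$, then $H$ vanishes at $D_n=p_1^n+p_2^n$. Indeed, the constant term of $V(-p_1^{-1},-p_2^{-1})H$ would have charge $0$.
\item[(V3)] If $H\in\cP_{-2}$, the components of odd weight of $V(p_1,p_2,p_3)H$ lie in $\cP_1+\cP_3$.
\end{itemize}
By (V2), symmetry, and evaluation at $p_i=1$, we also have
\begin{equation}\label{Delta3}
\Delta(p_1^n+p_2^n+p_3^n)=45\,p_1p_2p_3(p_1+p_2)(p_2+p_3)(p_3+p_1).
\end{equation}

\begin{proposition}\label{vanish}
For a solution of \eqref{ghost}, let $\sigma,\rho$ be any two of the $\sigma_i,\rho_i$, and let $P\in\cP_m$. Then
\[
P\tau\circ\tau=0\ \ (m\ne0),\qquad P\sigma\circ\tau=0\ \ (m\ne0,-1),\qquad P\sigma\circ\rho=0\ \ (m\ne0,\pm1).
\]
For every odd $P\in\cP$,
\begin{equation}\label{tauz}
2P\,\tau_z\circ\tau=\sum_i(M^{-1}P)\,\sigma_i\circ\rho_i .
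\end{equation}
\end{proposition}

\begin{proof}
By \eqref{twophi}, the identity \eqref{resa} says $(MP)\tau\circ\tau=0$. For odd $P$, \eqref{resb} says $4(MP)\tau_z\circ\tau=2\sum_iP\sigma_i\circ\rho_i$. This proves the first and the last statement.

The coefficients $\varphi_j\tau/\tau$ of $w$ are eigenfunctions. For $j\ge0$ they equal $x^j/j!+O(x^{j+1})$ at $t_3=t_5=\dots=0$. Hence $\sigma=\sum_{j\ge0}c_j(z)\varphi_j\tau$. The sum converges, since $\varphi_j\tau$ has no terms of weight below $j$ in $t$. Now apply \eqref{onephi} and Lemma \ref{rule}, first with $(\chi,\psi)=(\tau,\tau)$ and then with $(\chi,\psi)=(\tau,\rho)$.
\end{proof}

\section{$\tau$-function for the extended BKP hierarchy}\label{s3}

Fix an odd $k\ge3$ and a set $J$ of odd indices containing $1$ and $k$. The extended BKP hierarchy \cite{WLZ} with the flows $J$ is
\begin{equation}\label{ext}
\begin{gathered}
L_{\bar t_k}=[B_k+K,L],\qquad L^*=-\pa L\pa^{-1},\\
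L_{t_n}=[B_n,L],\quad q_{i,t_n}=B_n(q_i),\quad r_{i,t_n}=B_n(r_i)\qquad(n\in J\setminus\{k\}).
\end{gathered}
\end{equation}
We give $z$ and $\bar t_k$ the weight $k$. The \emph{restriction} of a series in $(t,z)$ is obtained by setting $t_k=z=\bar t_k$, and $t_n=0$ for $n\notin J$. Thus $\pa_{\bar t_k}=\pa_{t_k}+\pa_z$. A \emph{jet} is a derivative evaluated at the origin. We shall often use
\begin{equation}\label{bell}
\tau^{-2}\,\e^{y\cdot D}(q\tau)\circ(r\tau)=q(t+y)\,r(t-y)\,\e^{F(t+y)+F(t-y)-2F(t)} .
\end{equation}

\begin{lemma}\label{lift}
Let $\tau_0(t)$ be a BKP $\tau$-function with $\tau_0(0)=1$, and let $q_i^0(x,z)$, $r_i^0(x,z)$ be arbitrary series.

(a) The system \eqref{ghost} has a unique solution with $\tau(t,0)=\tau_0$, $\tau(0,z)=1$, and $q_i=q_i^0$, $r_i=r_i^0$ at $t_3=t_5=\dots=0$.

(b) If the data are changed by terms of weight at least $l$, then so are $F,q_i,r_i$. In weight $l$, the change of $F$ is that of $\tau_0$. The change of $q_i$ in weight $l$ is $\exp(\sum_{n\ge3}t_n\pa^n)$ applied to that of $q_i^0$, and likewise for $r_i$.
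\end{lemma}

\begin{proof}
(a) Solve the linear equation $W_z=KW$ on the $(x,z)$-plane, starting from the dressing operator of $\tau_0$. The constraint $W^*\pa W=\pa$ is preserved because $K^*\pa+\pa K=0$. Extend $W,q_i,r_i$ to all $t$ by \eqref{ghosta}. Both $Y=W_zW^{-1}$ and $Y=K$ satisfy the linear equations $Y_{t_n}=[B_n,Y]_-$. For $K$ this follows from $B_n^*\pa=-\pa B_n$ and
\[
[B,\chi\pa^{-1}\psi]_-=B(\chi)\pa^{-1}\psi-\chi\pa^{-1}B^*(\psi).
\]
The two operators agree on the plane, so they agree everywhere. Every step is forced, which gives uniqueness.

(b) With $P=D_n$, equation \eqref{tauz} reads $2F_{t_nz}=\tau^{-2}\sum_i(M^{-1}D_n)\sigma_i\circ\rho_i$. By \eqref{bell}, a jet of $F$ of weight $l$ which involves both $z$ and $t$ is therefore a polynomial in jets of weight at most $l-k$. The other jets of $F$ are given by the data. Next, the coefficient of $\pa^j$ in $B_n-\pa^n$ is a polynomial of weight $n-j$ in derivatives of $F$, and only $1\le j<n$ occur. So in a jet of $q_i$ we may replace $\pa_{t_n}$ by $\pa^n$, up to a polynomial in jets of lower weight. Induction on the weight finishes the proof.
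\end{proof}

\begin{proposition}\label{restr}
The solutions of \eqref{ext} are exactly the restrictions of the $L,q_i,r_i$ of solutions of \eqref{ghost}.
\end{proposition}

\begin{proof}
A restriction satisfies \eqref{ext}, since $L_z=[K,L]$. Conversely, a solution of \eqref{ext} is determined by $L$ on the $x$-axis and by $q_i,r_i$ on the $(x,\bar t_k)$-plane. Choose $\tau_0$ to produce the given $L$ on the axis. By Lemma \ref{lift}(b), a change $\epsilon(x,z)$ of weight $l$ in $q_i^0$ changes the restricted $q_i$ on the plane by $\e^{\bar t_k\pa^k}\epsilon(x,\bar t_k)$ and terms of higher weight. This map is invertible in weight $l$. So $q_i^0,r_i^0$ can be chosen weight by weight to produce the given sources.
\end{proof}

In particular, a solution of \eqref{ext} extends uniquely to the flows outside $J$.

A \emph{$\tau$-triple} of \eqref{ext} is the restriction of $(g\tau,g\sigma_i,g\rho_i)$. Here $\tau,\sigma_i,\rho_i$ come from a solution of \eqref{ghost}, and $g$ is an invertible series in $\bar t_k,t_{3k},t_{5k},\dots$. The gauge factor $g$ does not affect $q_i=\sigma_i/\tau$, $r_i=\rho_i/\tau$ or $u=2\,\res_\pa L=4F_{xx}$.

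\section{Bilinear identities without the auxiliary variable}\label{s4}

In this section $k\ge5$ and
\[
J=\{1,3,5,\dots\}\quad(k\ge7),\qquad J=\{5\}\cup\{n\text{ odd}:5\nmid n\}\quad(k=5).
\]
Let $\zeta$ be a primitive $k$-th root of unity, and put $\eta=\zeta^{-1}$ and $\beta_n=1-\eta^n$. Define
\begin{align*}
Z_nP&=\res_\ld\,\ld^{-n-1}V(\ld,-\zeta\ld)P,\\
U_nP&=\res_\ld\,\ld^{-n-1}V(\ld,\ld,-2^{1/k}\ld)P .
\end{align*}
Both operators raise the weight by $n$. The exponent in $Z_n$ has the coefficients $1-\zeta^j$, and the shifts are $\beta_j\ld^{-j}$. So $Z_n$ neither creates nor shifts $D_k,D_{3k},\dots$. The exponent in $U_n$ has the coefficients $2-2^{j/k}$, which vanish only for $j=k$. For $c\in J$ we set
\begin{align*}
A_3&=\Theta, & A_c&=Z_{c-3}\Theta\ \ (c\ge5,\ k\nmid c), & A_c&=U_{c-6}\Delta\ \ (c>k,\ k\mid c),\\
H_5&=\Delta, & H_c&=Z_{c-5}\Delta\ \ (c\ge7,\ k\nmid c), & H_c&=\frac{\pa Z_{c-5}}{\pa\zeta}\Delta\ \ (c\ge7,\ k\mid c).
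\end{align*}
The last column is empty for $k=5$. In it, $\zeta$ is set equal to the root of unity after differentiating. Let
\[
\mathcal H=\{H_c,\ Z_nH_c:\ c\in J,\ c\ge5,\ n=2,4,6,\dots\}.
\]

\begin{thm}\label{main}
Let $k\ge5$. Let $\tau,\sigma_i,\rho_i$ be series in $\bar t_k$ and $t_n$, $n\in J\setminus\{k\}$, with $\tau(0)\ne0$. They form a $\tau$-triple of the extended BKP hierarchy \eqref{ext} if and only if
\begin{subequations}\label{new}
\begin{align}
&A_c\,\sigma_i\circ\tau=0,\qquad A_c\,\rho_i\circ\tau=0 &&(c\in J\setminus\{1,k\}),\label{newa}\\
&H\,\tau\circ\tau+\sum_{i=1}^N\frac{\pa H}{\pa D_k}\,\sigma_i\circ\rho_i=0 &&(H\in\mathcal H),\label{newb}
\end{align}
\end{subequations}
where $D_k$ is read as the Hirota derivative in $\bar t_k$.
\end{thm}

\begin{proof}
By (V1) and (V3), the $A_c$ lie in $\cP_1+\cP_3$, and they do not contain $D_k$. So Proposition \ref{vanish} gives \eqref{newa} for a restriction.

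By (V1), which holds identically in $\zeta$, every $H\in\mathcal H$ has charge $-2$. It involves only $D_a$ with $a\in J$. It has total degree at most one in $D_k,D_{3k},\dots$. Hence $P=\delta_kH$ is free of these variables, and $P\in\cP_{-1}+\cP_{-3}$ by \eqref{ef}. Replacing $D_k$ by $D_k+D_z$ turns $H\tau\circ\tau$ into
\[
H\tau\circ\tau+2P\tau_z\circ\tau=\sum_i(M^{-1}P)\sigma_i\circ\rho_i=-\sum_iP\sigma_i\circ\rho_i .
\]
We used Proposition \ref{vanish}, by which $P^{(-3)}$ contributes to neither sum. This is \eqref{newb} for a restriction.

It remains to include the gauge factor. We have
\[
P(g\chi)\circ(g\psi)=\sum_\gamma\frac1{\gamma!}(D^\gamma g\circ g)\,(\delta^\gamma P)\chi\circ\psi,
\]
where only derivatives of even order in $D_k,D_{3k},\dots$ contribute. For $\gamma\ne0$ these derivatives kill $H$, $\delta_kH$ and the $A_c$ with $k\nmid c$. They turn $U_{c-6}\Delta$ into multiples of other components of odd weight of $V(\ld,\ld,-2^{1/k}\ld)\Delta$, to which (V3) applies. So every $\tau$-triple satisfies \eqref{new}.

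The converse is Proposition \ref{conv} below.
\end{proof}

For the converse we need the terms of lowest degree. By \eqref{V}, the coefficient of $D_c$ in $A_c$, $c\ge5$, is
\[
\frac{3\eta(1-\eta)(1-\zeta^c)}{c}\qquad\text{or}\qquad\frac{2-2^{c/k}}{c}\,\Delta\big(2-2^{-n/k}\big).
\]
Both are nonzero, the second by \eqref{Delta3}. Thus
\begin{equation}\label{linA}
A_c=(\text{nonzero constant})\,D_c+\text{terms of higher degree}.
\end{equation}
Let $H\in\cP_{-2}$ be homogeneous, let $n>0$ be even, and let $Z_nH$ have weight $l$. Since $H(\beta)=0$ by (V2), the quadratic part of $Z_nH$ is
\begin{equation}\label{quad}
-\sum_a\frac{1-\zeta^{l-a}}{l-a}\,(\delta_aH)(\beta)\,D_aD_{l-a}.
\end{equation}
This holds for every $\zeta\ne0$. Differentiating \eqref{Delta3} at $p_3=0$ gives $(\delta_1\Delta)(\beta)=45\eta^2(1-\eta)$. Hence the coefficient of $D_1D_c$ in $H_c$ is nonzero in all three cases. As $H_c$ has weight $c+1$,
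\begin{equation}\label{leadH}
\delta_cH_c=\gamma_cD_1,\qquad\gamma_c\ne0 .
\end{equation}

Call a pair $a,b\in J$ \emph{admissible} if $a$ and $b$ are not both divisible by $k$. Let $Q_l$ be the span of the admissible $D_aD_b$ of weight $l$. Let $\Lambda$ be the linear form on $Q_l$ with $\Lambda(D_aD_b)=ab$.

\begin{lemma}\label{span}
For even $l\ge6$, the quadratic parts of the elements of $\mathcal H$ of weight $l$ span $\ker\Lambda$.
\end{lemma}

\begin{proof}
They lie in $Q_l$. They lie in $\ker\Lambda$, as the term of order $\epsilon^2$ in (V2) with $p_1=1$, $p_2=-\e^\epsilon$ shows. For $l=6$ we have $\dim Q_6=2$, and $\Delta$ suffices.

Let $l\ge8$, and let a linear form $D_aD_{l-a}\mapsto a(l-a)G_a$ on $Q_l$ vanish on all these quadratic parts. Here $G_a=G_{l-a}$, and we must show that $G_a$ is constant. For $a\in J$, $a\le l-3$, put $\Gamma_a=(1-\zeta^{l-a})G_a$ if $k\nmid l-a$, and $\Gamma_a=0$ otherwise. By \eqref{quad}, the polynomials $Z_{l-c-1}H_c$ give
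\[
\sum_{a\le c}a\,(\delta_aH_c)(\beta)\,\Gamma_a=0\qquad(c\in J,\ 5\le c\le l-3).
\]
By \eqref{leadH} this system determines all $\Gamma_a$ from $\Gamma_1$ and $\Gamma_3$. Differentiating (V2) in $p_1$ and $p_2$ at $(1,-\eta)$ shows that the sequences $1$ and $\eta^a$ solve it. Since $\eta\ne\eta^3$, there are constants $\mu,\nu$ with
\[
\Gamma_a=\mu(1-\zeta^{l-a})+\nu\eta^a .
\]
If some $a\in J$ with $a\le l-3$ has $k\mid l-a$, then $\nu=0$. This covers the case $k\mid l-3$, with $a=3$. It also covers $k\mid l-6$, with $a=k+6$, because then $l\ge2k+6$. In the remaining case, $G_3=G_{l-3}$ reads
\[
\frac{\nu}{\zeta^3-\zeta^l}=\frac{\nu}{\zeta^{l-3}-\zeta^l},
\]
and again $\nu=0$.

So $G_a=\mu$ whenever $a\le l-3$ and $k\nmid l-a$. This accounts for every admissible pair, except $1,l-1$ when $k\mid l-1$. In that case the quadratic part of $H_{l-1}$, which lies in $\ker\Lambda$, gives $G_1=\mu$ by \eqref{leadH}.
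\end{proof}

We call the monomials
\[
D_1^jD_a\quad(a\in J),\qquad D_1^jD_3D_{a-2}\quad(a\text{ odd},\ a\notin J),\qquad j\ge0,
\]
\emph{standard}. In each weight there is at most one standard monomial of each degree. A \emph{gauge monomial} is $1$, or a monomial of degree at least two in the $D_a$ with $a\in J$, $k\mid a$.

\begin{lemma}\label{normal}
The standard and gauge monomials span $\mathbb C[D_a:a\in J]$ modulo the ideal generated by $\mathcal H$.
\end{lemma}

\begin{proof}
Fix the weight and use descending induction on the degree. By Lemma \ref{span}, we may exchange an admissible pair of factors for any other admissible pair of the same weight, up to a nonzero constant and terms of higher degree. Call a factor \emph{large} if it is not $D_1$. Take a monomial which is neither standard nor gauge. It has at least two large factors. We show that it can be made standard, or that the number of large factors can be lowered.

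If all large indices are divisible by $k$, then $D_1$ is present, and we use
\[
D_1D_aD_b\to D_3D_{a-2}D_b\to D_1D_3D_{a+b-3}\to D_1^2D_{a+b-1}.
\]
Otherwise there is an admissible pair $D_aD_b$ of large factors. If $a+b-1\in J$, exchange it for $D_1D_{a+b-1}$. If not, exchange it for $D_3D_{a+b-3}$. The result is standard unless there is a third large factor $D_c$. Then the admissible pair $D_{a+b-3}D_c$ can be exchanged to produce either $D_1$ or a second $D_3$. In the second case we use $D_3^2\to D_1D_5$.
\end{proof}

\begin{proposition}\label{conv}
Every solution of \eqref{new} with $\tau(0)\ne0$ is a $\tau$-triple of \eqref{ext}.
\end{proposition}

\begin{proof}
Put $F=\log\tau$, $q_i=\sigma_i/\tau$ and $r_i=\rho_i/\tau$. We label jets by monomials in the $D_a$. The \emph{free jets} are those of $F$ at standard and gauge monomials, and those of $q_i,r_i$ at the monomials $D_1^jD_k^{j'}$.

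\emph{Two solutions of \eqref{new} with the same free jets coincide.} Suppose that all their jets of weight below $l$ agree. By \eqref{bell}, equation \eqref{newb} divided by $\tau^2$ expresses $2H(\pa_t)F$ as a polynomial in derivatives of $F,q_i,r_i$ of lower weight. The same holds for its derivatives. So the difference of the jets of $F$ of weight $l$ is a linear form which vanishes on the ideal generated by $\mathcal H$. It is zero by Lemma \ref{normal}.

In the same way, \eqref{newa} shows that the difference of the jets of $q_i$ of weight $l$ vanishes on the ideal generated by the $A_c$. By \eqref{linA}, the monomials $D_1^jD_k^{j'}$ span the quotient by this ideal. So this difference is zero too, and likewise for $r_i$.

\emph{Any values of the free jets are taken by a $\tau$-triple.} We use the affine coordinates (\cite[Theorem 7.3.7]{HB}; see also \cite{WY}). The BKP $\tau$-functions with $\tau_0(0)=1$ correspond bijectively to arbitrary arrays $(a_{ij})_{i>j\ge0}$. The part of $\tau_0$ of weight $l$ is $\sum_{i+j=l}a_{ij}Q_{(i,j)}$ plus a polynomial in the $a_{ij}$ with $i+j<l$. The Schur $Q$-functions here are given by \cite[III.8]{Mac}
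\[
\sum_{i,j\ge0}Q_{(i,j)}\,p_1^ip_2^j=\frac{p_1-p_2}{p_1+p_2}\big(\e^{\xi(t,p_1)+\xi(t,p_2)}-1\big).
\]
Therefore, keeping lower weights fixed, we can add to the jets $P(\pa_t)\tau_0(0)$ of weight $l$ any linear form in the polynomial $P(p_1^n+p_2^n)$. For a monomial $P$ of degree $d$, this polynomial vanishes to order exactly $d$ on $p_1+p_2=0$. So the standard monomials of weight $l$ give linearly independent polynomials.

We now choose $g$ and the data of Lemma \ref{lift} weight by weight. In weight $l$ we adjust, in this order,
\begin{itemize}
\item[(i)] $\tau_0$, to match the jets of $F$ at the standard monomials;
\item[(ii)] $\log g$, to match those at the gauge monomials;
\item[(iii)] $q_i^0,r_i^0$, to match the free jets of the sources, as in Proposition \ref{restr}.
\end{itemize}
By Lemma \ref{lift}(b), no step disturbs the jets already matched. The data converge weight by weight.

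The resulting $\tau$-triple satisfies \eqref{new}. If it has the free jets of a given solution of \eqref{new}, it equals that solution.
\end{proof}

\begin{rmk}
A $\tau$-triple determines $L$. Multiplying $\tau$ by the exponential of a linear form does not change $L,q_i,r_i$, so we may assume $\pa_{t_n}\tau_0(0)=0$ for $k\mid n$. The standard monomials of weight $l$, together with $D_l$ if $l$ is odd and not in $J$, number $\lceil l/2\rceil$. This is the number of the $a_{ij}$ with $i+j=l$. So $\tau_0$, and then $q_i^0,r_i^0$, are determined weight by weight.
\end{rmk}

\section{The exceptional cases $k=3$ and $k=5$}\label{s5}

Now $J$ is the set of all odd indices. By a \emph{$z$-free bilinear equation} we mean an identity
\[
\sum_{\{\chi,\psi\}}P_{\chi\psi}\,\chi\circ\psi=0,\qquad \chi,\psi\in\{\tau,\sigma_i,\rho_i\},\quad P_{\chi\psi}\in\cP,
\]
in which $D_k$ refers to $\bar t_k$. It is required to hold for the restrictions of all solutions of \eqref{ghost}, with every choice of the factor in $\tau$ depending on $z$. The identities \eqref{resid} leave this factor free. The sum is over unordered pairs, and we take $P_{\chi\chi}$ even, since odd polynomials annihilate $\chi\circ\chi$.

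\begin{thm}\label{nogo}
For $k=3$, all the polynomials in a $z$-free bilinear equation are zero. For $k=5$, none of them contains $D_{15},D_{25},D_{35},\dots$.
\end{thm}

We first need a converse of Proposition \ref{vanish}. Let $\mathcal V$ be the span of the $\varphi_j$, which satisfy $\varphi_i\varphi_j+\varphi_j\varphi_i=2(-1)^i\delta_{i+j,0}$. A nonzero polynomial $\tau_0=v_1\cdots v_s1$ with $v_i\in\mathcal V$ is a BKP $\tau$-function \cite{DJKM,KRL}. For $\sigma_0=v\tau_0$ and $\rho_0=v'\tau_0$ with $v,v'\in\mathcal V$, the quotients $\sigma_0/\tau_0$ and $\rho_0/\tau_0$ are eigenfunctions. Let $\cI_0,\cI_1,\cI_2$ be the spaces of polynomials which annihilate all such $\tau_0\circ\tau_0$, $\sigma_0\circ\tau_0$, $\sigma_0\circ\rho_0$, respectively.

\begin{lemma}\label{complete}
Elements of $\cI_0,\cI_1,\cI_2$ have no component of charge in $\{0\}$, $\{0,-1\}$, $\{0,\pm1\}$, respectively.
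\end{lemma}

\begin{proof}
If $\theta\in\mathcal V$ and $\theta^2\ne0$, then $\theta\mathcal V\theta^{-1}=\mathcal V$. So $(\chi,\psi)\mapsto(\theta\chi,\theta\psi)$ preserves each of the three classes of pairs. Let $P$ annihilate one class. Polarization in $\theta$ gives $P(\varphi_i\chi\circ\varphi_j\psi+\varphi_j\chi\circ\varphi_i\psi)=0$ on that class. By \eqref{twophi}, each of the three spaces is then invariant under all $X_{2n}$.

Each $\cP_m$ is irreducible under these operators, by the homogeneous realization of the basic module \cite{FK}, and $X_0$ separates the $\cP_m$. So each of the three spaces is a sum of some of the $\cP_m$. Finally take $\tau_0=1$. Then $\mathcal V\tau_0$ contains $1,x,x^2$, and $1\circ1$, $D_1\,x\circ1$ and $\Theta\,x\circ x^2$ are nonzero.
\end{proof}

The space $\cP$ has a positive definite Hermitian form with $\alpha_n^\dagger=\alpha_{-n}$. For this form $X_n^\dagger=(-1)^nX_{-n}$, and so $e_n^\dagger=f_{-n}$. By \eqref{comm}, the $e_n$ commute with each other, and so do the $f_n$. On $\cP_m$ we have
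\[
[e_k,f_{-k}]=h_+:=\tfrac{k+1}2+2m,\qquad [f_k,e_{-k}]=h_-:=\tfrac{k-1}2-2m .
\]
Thus, for $v\in\cP_m$,
\begin{equation}\label{norm}
\|f_{-k}v\|^2=\|e_kv\|^2+h_+\|v\|^2,\qquad \|e_{-k}v\|^2=\|f_kv\|^2+h_-\|v\|^2 .
\end{equation}
So $e_k$ is injective on $\cP_m$ if $h_+<0$. Moreover, $e_k^2$ is injective if $h_+\le-2$. This needs checking only for $h_+=-2$. There $e_k^2v=0$ gives $f_{-k}e_kv=0$ by \eqref{norm}, and hence $\|e_kv\|^2=0$. The same statements hold for $f_k$ and $h_-$.

Call $P$ \emph{singular} if $e_kP=f_kP=0$. By \eqref{comm}, a singular $P$ is killed by $\alpha_{jk}$ and $X_{jk}$ for all $j\ge1$.

\begin{lemma}\label{chain}
Suppose that $P$ does not contain $D_k$ and that $P^{(0)}=P^{(-1)}=0$. If $k=3$, then $P=0$. If $k=5$, then $P$ is singular of charge $1$, and $e_{-5}P=0$.
\end{lemma}

\begin{proof}
We have $(e_k+f_k)P=0$. If $m\le-2$ is the greatest negative charge occurring in $P$, then $e_kP^{(m)}=0$. This is impossible, since $h_+<0$. If $m$ is the least positive charge, then $f_kP^{(m)}=0$, so $h_-\ge0$. This forces $k=5$, $m=1$ and $h_-=0$, and then $e_{-5}P^{(1)}=0$. From $e_5P^{(1)}=-f_5P^{(3)}$ we get
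\[
\|e_5P^{(1)}\|^2=-\langle e_5e_{-5}P^{(1)},P^{(3)}\rangle=0 .
\]
So $P^{(1)}$ is singular. The same argument applied to $P-P^{(1)}$ shows that this difference is zero.
\end{proof}

In particular, for $k=3,5$ a polynomial without $D_k$ is zero if it lies in $\cI_2$, or if it is even and lies in $\cI_0$.

\begin{proof}[Proof of Theorem \ref{nogo}]
We test the equation on solutions built from the polynomials $\tau_0,\sigma_0,\rho_0$ above, and evaluate it at the origin. The translates of these data by any point where $\tau_0\ne0$ are allowed. So each resulting Hirota relation for $\tau_0,\sigma_0,\rho_0$ holds identically in $t$.

The scalings $(\sigma_i,\rho_i)\mapsto(c_i\sigma_i,c_i^{-1}\rho_i)$ preserve \eqref{ghost}. Hence the equation splits. One part is $H\tau\circ\tau+\sum_iE_i\sigma_i\circ\rho_i=0$, and each of the other terms vanishes by itself.

\emph{Step 1: the other terms.} Set to zero all sources which do not occur in the term. Then $K=0$, we may take $\tau=\tau_0$, and the remaining sources may depend on $z$ arbitrarily.

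For a term $C\chi\circ\psi$ with two sources, let $d$ be the degree of $C$ in $D_k$. Take $\chi=z^d\sigma_0$ and $\psi=\rho_0$. If $\chi=\psi$, take $\chi=\rho_0+\epsilon z^d\sigma_0$ and the part linear in $\epsilon$. The coefficient of $D_k^d$ in $C$ then lies in $\cI_2$, so $C=0$.

For a term $A\chi\circ\tau$, the choices $\chi=z^j\sigma_0$ give $\alpha_k^jA\in\cI_1$ for all $j$. If $A\ne0$, let $S=\alpha_k^dA$ be the last nonzero one. By Lemma \ref{chain}, $k=5$ and $S$ is singular of charge $1$, with $e_{-5}S=0$. If $d\ge1$, then $S=f_5(\alpha_5^{d-1}A)^{(2)}$, and so $\|S\|^2=0$. Hence $A=S$, which is free of $D_{15},D_{25},\dots$.

\emph{Step 2: the main part has low degree in $D_k$.} Keep one pair of sources, so that $H\tau\circ\tau+E\sigma\circ\rho=0$. The solutions without sources give $H\in\cI_0$. Let $n\ge0$ be the least integer such that $H$ has degree at most $n+1$ and $E$ has degree at most $n$ in $D_k$. Let $S$ and $S'$ be the coefficients of $D_k^{n+1}$ in $H$ and of $D_k^n$ in $E$.

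For $0\le b\le n$, Lemma \ref{lift} gives a solution with leading terms $\sigma=z^{n-b}\sigma_0+\cdots$ and $\rho=z^b\rho_0+\cdots$. By \eqref{tauz},
\[
\tau=\tau_0+\frac{z^{n+1}}{n+1}\kappa+O(z^{n+2}),\qquad 2P\kappa\circ\tau_0=(M^{-1}P)\sigma_0\circ\rho_0\quad(P\text{ odd}).
\]
This determines $\kappa$ independently of $b$, up to a multiple of $\tau_0$ which we may choose freely. At the origin the equation becomes
\begin{equation}\label{test}
2S\,\kappa\circ\tau_0+(-1)^bS'\sigma_0\circ\rho_0=0 .
\end{equation}
Suppose $n\ge1$. Taking $b=0,1$, we see that both terms vanish. So $S'\in\cI_2$ and $S'=0$. If $S$ is even, adding $\tau_0$ to $\kappa$ gives $S\in\cI_0$. If $S$ is odd, then $M^{-1}S\in\cI_2$, so $S$ has no component of charge $0$ or $\pm1$. In both cases $S=0$ by Lemma \ref{chain}, which contradicts the choice of $n$. Hence $n=0$.

\emph{Step 3: the case $n=0$.} Now $S=\delta_kH$ and $E$ are free of $D_k$, and \eqref{test} says $M^{-1}S+E\in\cI_2$. Therefore $E^{(0)}=0$, $E^{(-1)}=S^{(-1)}$ and $E^{(1)}=-S^{(1)}$. Lemma \ref{chain}, applied to $E-S$, gives $E-S=-2S^{(1)}$ and $e_{-k}S^{(1)}=0$. Since $H^{(0)}=0$, we have $kS^{(1)}=f_kH^{(2)}$, and so $\|S^{(1)}\|^2=0$. Thus $E=S$. Also $H^{(2)}=0$, because $f_k$ is injective on $\cP_2$.

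Next we use $(e_k+f_k)^2H=0$. A least positive charge $m\ge4$ in $H$ would give $f_k^2H^{(m)}=0$, which is impossible. If $H\ne0$, its greatest charge $m\le-2$ satisfies $e_k^2H^{(m)}=0$, so $h_+\ge-1$. For $k=3$ this is impossible, so $H=E=0$.

For $k=5$ it forces $m=-2$. Write $e=e_5$, $f=f_5$, $\bar f=f_{-5}$ and $v=eH^{(-2)}$. Then $ev=0$, and $h_+=1$ on $v$. Hence $e\bar fv=v$ and $H^{(-2)}=\bar fv$, and \eqref{norm} gives $\bar f^2v=0$. Put $y=fv$, so that $\bar f^2y=0$ and $h_+=-1$ on $y$. The part of charge $-2$ of $(e+f)^2H=0$ is
\[
\bar fey=-e^2H^{(-4)} .
\]
The commutator $[e,\bar f^3]y$ is a multiple of $\bar f^2y$, so $\bar f^3ey=0$. Therefore
\[
\|\bar fey\|^2=-\langle\bar f^3ey,H^{(-4)}\rangle=0 .
\]
By \eqref{norm}, $ey=0$ and then $y=0$. So $v$ is singular and $\alpha_5\bar fv=v$. The polynomial $H-\bar fv$ is killed by $\alpha_5^2$ and has charges at most $-4$, so it is zero. Thus $H=f_{-5}v$ and $E=v/5$. For odd $j\ge3$, both $\alpha_{5j}$ and $[\alpha_{5j},f_{-5}]=\frac12X_{5(j-1)}$ kill $v$. Hence $H$ and $E$ are free of $D_{5j}$.
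\end{proof}

\section{Examples and their nonlinear forms}\label{s6}

From the coefficient of $\pa^{-1}$ in \eqref{ghost}, a $\tau$-triple satisfies
\[
\res_\pa L^n=2F_{xt_n}\quad(n\in J\setminus\{k\}),\qquad
\res_\pa L^k=2F_{x\bar t_k}+\sum_i(q_{i,x}r_i-q_ir_{i,x}).
\]
Below we use the variable $U=2F_{xx}=\res_\pa L$, which is denoted by $u$ in \cite{LCLZ}. We write $\chi$ for any of the $\sigma_i,\rho_i$, and omit constant factors in \eqref{new}.

\begin{exm}
For $k=5$, the equations given by $A_3$ and $H_5$ are
\begin{gather*}
(D_1^3-D_3)\chi\circ\tau=0,\\
(D_1^6-5D_1^3D_3-5D_3^2+9D_1D_{\bar t_5})\tau\circ\tau+9\sum_iD_1\sigma_i\circ\rho_i=0 .
\end{gather*}
This is the bilinear form of the 2d-SKwS-I in \cite{HW1}. By \eqref{bell}, it gives $q_{i,t_3}=q_{i,xxx}+3Uq_{i,x}$, the same equation for $r_i$, and
\begin{multline*}
9U_{\bar t_5}+U_{xxxxx}+15UU_{xxx}+15U_xU_{xx}+45U^2U_x-5U_{xxt_3}-15UU_{t_3}\\
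-15U_x\pa^{-1}U_{t_3}-5\pa^{-1}U_{t_3t_3}+9\sum_i(q_{i,xx}r_i-q_ir_{i,xx})=0 .
\end{multline*}
The next flow of the sources is given by $A_7=Z_4\Theta$, in which the missing time does not occur:
\[
(D_1^7+7D_1^4D_3+28D_1D_3^2-36D_7)\chi\circ\tau=0 .
\]
\end{exm}

\begin{exm}
For $k=7$, the polynomials $A_3$, $A_5$ and $H_5$ give
\[
\Theta\,\chi\circ\tau=0,\qquad (D_1^5+5D_1^2D_3-6D_5)\chi\circ\tau=0,\qquad \Delta\,\tau\circ\tau=0 .
\]
The sources first enter the equations for $\tau$ through $H_7$:
\begin{multline*}
(D_1^8+7D_1^5D_3-35D_1^2D_3^2-21D_1^3D_5-42D_3D_5+90D_1D_{\bar t_7})\tau\circ\tau\\
+90\sum_iD_1\sigma_i\circ\rho_i=0 .
\end{multline*}
\end{exm}

\begin{exm}
For $k=3$, the bilinear form of the 2d-SKwS-II in \cite{LCLZ} contains $D_z$. By Theorem \ref{nogo}, none of its nontrivial consequences is a Hirota equation for $\tau,\sigma,\rho$ in $x,\bar t_3,t_5$ alone.
\end{exm}

\section{Conclusion and discussions}\label{s7}

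The auxiliary variable can be eliminated from the bilinear description of the whole extended BKP hierarchy exactly when $k\ge7$. For $k=5$ it can be eliminated exactly from the flows $\bar t_5$ and $t_n$ with $5\nmid n$, and these flows already determine the solution. For $k=3$ it cannot be eliminated at all. This explains why the two types of Sawada-Kotera equation with sources behave differently in the bilinear formalism.

The equivalence is proved for formal power series. The negative results concern equations with constant coefficients in $\tau,\sigma_i,\rho_i$, and do not exclude bilinear forms with further unknown functions. It would be of interest to find the least number of such functions for $k=3$, and the corresponding thresholds for the extended KP and CKP hierarchies.

\end{document}
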